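\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[The one radius problem]{The one radius problem for the discrepancy of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\newcommand{\bbbr}{\mathbb R}
\newcommand{\bbbz}{\mathbb Z}
\newcommand{\bbbt}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\begin{document}
\sloppy

\begin{abstract}
Montgomery proved that any $N$ points in the two dimensional torus have discrepancy at least $cN^{1/4}$ with respect to discs of radii $1/4$ and $1/2$. We show that one radius is never enough. For every radius and every dimension $n\geq 2$ there are $N$ points whose discrepancy with respect to all balls of that radius is $O(N^{1/2-1/(2n)}e^{-c(\log\log N)^2})$. We also characterize the finite sets of radii for which the lower bound $cN^{1/2-1/(2n)}$ holds. Finally, we prove the lower bound $cN^{1/6}$ for a single radius in the plane.
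\end{abstract}

\maketitle

\section{Introduction}

A classical question in the theory of irregularities of distribution is how evenly finitely many points can be spread with respect to balls. For a set $P$ of $N$ points in the torus $\bbbt^n=\bbbr^n/\bbbz^n$, $n\geq 2$, the error is measured by the discrepancy function
$$
D_P(x,r)=\#\big(P\cap B(x,r)\big)-N\omega_nr^n,
\qquad x\in\bbbt^n,\ 0<r\leq 1/2,
$$
where $\omega_n$ is the volume of the unit ball. Throughout the paper we write
$$
\beta=\frac12-\frac1{2n},\qquad \theta=\frac{n-1}{4}.
$$
Beck \cite{beck}, and in the plane also Montgomery \cite[Chapter~6]{montgomery}, proved that
\begin{equation}
\label{beck}
\Big(\int_0^{1/2}\Vert D_P(\cdot,r)\Vert_2^2\,dr\Big)^{1/2}\geq cN^{\beta}.
\end{equation}
The exponent is sharp, see \cite{BC,matousek}. Montgomery discovered that very little of the averaging in $r$ is needed.

\begin{theorem}[Montgomery]
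\label{TM}
There is $c>0$ such that every set $P\subset\bbbt^2$ of $N$ points satisfies
$$
\Vert D_P(\cdot,1/4)\Vert_2+\Vert D_P(\cdot,1/2)\Vert_2\geq cN^{1/4}.
$$
\end{theorem}

This left open the question whether one radius suffices, in the $L^2$ norm or at least in the supremum norm. We refer to \cite{BMS} for a discussion of the problem.

Some results suggest a positive answer. Bilyk, Mastrianni and Steinerberger \cite{BMS} proved the analogue of \eqref{beck} on the sphere $S^n$, $n\not\equiv1\pmod 4$, for caps of one suitably chosen radius, and this was extended to two-point homogeneous spaces in \cite{BGGM}. Parnovski and Sobolev \cite{PS} showed that for $n\not\equiv 1\pmod 4$ the error in counting points of a lattice in a randomly shifted large ball always has the order predicted by \eqref{beck}. For $n\equiv1\pmod 4$ they found a sequence of radii along which the $L^2$ error is smaller by a power of the logarithm. In the plane, and in the supremum norm in any dimension, the best upper bound for one radius known to us is $O(N^\beta)$, which follows from a theorem of Matou\v{s}ek \cite{matousek0}.

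Our main result answers the question in the negative, for all radii and all dimensions, and already in the supremum norm.

\begin{theorem}
\label{T1}
Let $n\geq 2$ and $0<r\leq 1/2$. There are positive constants $c=c(n)$ and $C=C(n,r)$ such that for every $N\geq 3$ some set $P\subset\bbbt^n$ of $N$ points satisfies
\begin{equation}
\label{main}
\Vert D_P(\cdot,r)\Vert_\infty\leq CN^\beta\exp\big(-c(\log\log N)^2\big).
\end{equation}
If $n\equiv 1\pmod 4$, the right hand side can be replaced by $CN^{\beta-c}$.
\end{theorem}

Thus the one radius bound fails even if we allow the loss of an arbitrary power of $\log N$. The construction also shows exactly which radii can be used in Theorem~\ref{TM}.

\begin{theorem}
\label{T2}
Let $n\geq 2$ and let $R\subset(0,1/2]$ be finite and nonempty.
\begin{enumerate}
\item[(a)] Suppose that there are integers $m_r$, $r\in R$, such that
\begin{equation}
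\label{rel}
\sum_{r\in R}m_r\,r=0
\qquad\mbox{and}\qquad
(n-1)\sum_{r\in R}m_r\not\equiv 0\pmod 4.
\end{equation}
Then $\max_{r\in R}\Vert D_P(\cdot,r)\Vert_2\geq c(n,R)N^\beta$ for every set $P$ of $N$ points.
\item[(b)] If there are no such integers, then there are sets $P_N$ of $N$ points such that
$\max_{r\in R}\Vert D_{P_N}(\cdot,r)\Vert_\infty=o(N^\beta)$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

Part (a) follows by Montgomery's argument, and the new statement is (b). In the plane two radii suffice if and only if their ratio is a reduced fraction $p/q$ with $p\not\equiv q\pmod 4$. For example the ratios $2$ and $3$ work, while $5$ and $\sqrt2$ do not. If $n\equiv 1\pmod 4$, no finite set of radii works.

After Theorem~\ref{T1} one may ask whether the discrepancy for one radius has to grow like a power of $N$ at all. In the plane it is at least $cN^{1/6}$.

\begin{theorem}
\label{T3}
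Suppose that $n$ is even or $n\equiv 5\pmod 8$, and let $0<r\leq 1/2$. Then every set $P\subset\bbbt^n$ of $N$ points satisfies
$$
\Vert D_P(\cdot,r)\Vert_2\geq c(n,r)N^{\frac12-\frac1{n+1}}.
$$
\end{theorem}

Our problem has a parallel in the approach of Haj\l{}asz and Liu \cite{HL} to square functions built from spherical means $u_{S(x,t)}$. They use the formula
\begin{equation}
\label{HL}
u(x)-u_{S(x,t)}=\frac1{n\omega_n}\int_{B(x,t)}\nabla u(y)\cdot\frac{x-y}{|x-y|^n}\,dy.
\end{equation}
A kernel of this form acts on gradients through a scalar multiplier which, after normalization, depends only on $t|\xi|$. Integration in $dt/t$ removes the multiplier and gives a multiple of an $L^2$ isometry, and reverse inequalities follow by duality. Differentiating \eqref{HL} in $t$ and using the divergence theorem we get
\begin{equation}
\label{flux}
\int_{B(x,t)}\Delta u\,dy=n\omega_nt^{n-1}\frac{d}{dt}u_{S(x,t)}.
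\end{equation}
When $\Delta u=\sum_{p\in P}\delta_p-N$, the left hand side is $D_P(x,t)$. Hence the discrepancy is the integrand of a square function of the same kind, and our problem is to find what remains of the reverse inequality when $t$ is frozen.

The next lemma identifies the multiplier. Let $g(|\xi|)$ be the mean of $e^{2\pi i\xi\cdot y}$ over the unit sphere, let $\chi_t$ be the characteristic function of $B(0,t)\subset\bbbr^n$, and let $\hat P(k)=\sum_{p\in P}e^{-2\pi ik\cdot p}$.

\begin{lemma}
\label{L1}
There are $c_n,c_n'>0$ such that for $t|\xi|\geq 1$ we have
\begin{align}
\label{sphere}
g(t|\xi|)&=c_n(t|\xi|)^{-\frac{n-1}2}\Big(\cos\pi(2t|\xi|-\theta)+O\big((t|\xi|)^{-1}\big)\Big),\\
\label{ball}
\hat\chi_t(\xi)&=c_n't^{\frac{n-1}2}|\xi|^{-\frac{n+1}2}\Big(\sin\pi(2t|\xi|-\theta)+O\big((t|\xi|)^{-1}\big)\Big).
\end{align}
Moreover
\begin{equation}
\label{parseval}
\Vert D_P(\cdot,r)\Vert_2^2=\sum_{k\in\bbbz^n\setminus\{0\}}|\hat P(k)|^2|\hat\chi_r(k)|^2.
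\end{equation}
\end{lemma}

Balls of radius $r$ therefore hardly see the frequencies $k$ for which $2r|k|$ is close to $\theta$ modulo $1$. The positivity of $\Delta u+N$ limits how much of the spectrum can lie there. We will use it in the following form.

\begin{lemma}
\label{L2}
For every set $P$ of $N$ points and every $\lambda\geq1$ there are numbers $0\leq A_k\leq|\hat P(k)|^2$, $k\in\bbbz^n$, vanishing for $|k|>\lambda$, such that
$$
\sum_kA_k\geq c(n)N\lambda^n
\qquad\mbox{and}\qquad
\sum_kA_k\,g(t|k|)\geq0\quad\mbox{for all $t>0$.}
$$
\end{lemma}

Neither lemma is new. The use of \eqref{ball} and \eqref{parseval} in counting problems goes back to Kendall \cite{kendall}, and the first inequality in Lemma~\ref{L2} is that of Cassels and Montgomery \cite{montgomery}. Theorem~\ref{T3} is obtained by testing against a second spherical mean, whose multiplier is negative at the frequencies that the ball does not see. Konyagin \cite{konyagin} used the signs of Bessel functions in a similar way to bound the size of planar sets with no distances close to an integer.

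For the upper bounds we construct a probability density $w$ that is concentrated on a small set and has only such frequencies. Balls of radius $r$ can hardly distinguish $w$ from the constant $1$. On the other hand, points distributed according to $w$ lie much closer together than $N^{-1/n}$, so $w$ can be discretized with an unusually small error. We measure the concentration by the integral of $\sqrt w$.

\begin{proposition}
\label{P1}
Let $R\subset(0,1/2]$ be finite. Let $w\geq0$ be a trigonometric polynomial on $\bbbt^n$ with $\hat w(0)=1$ and $\sum_k|\hat w(k)|\leq W\leq N^{1/(4n)}$. Suppose that
\begin{equation}
\label{hyp}
N^{1/(2n)}\leq|k|\leq \frac{N^{1/n}}{W}
\qquad\mbox{and}\qquad
N|\hat\chi_r(k)|\leq \frac{N^\beta}{W^2}
\end{equation}
whenever $k\neq0$, $\hat w(k)\neq0$ and $r\in R$. Then there is a set $P$ of $N$ points such that
$$
\max_{r\in R}\Vert D_P(\cdot,r)\Vert_\infty\leq C(n,R)\Big(\int_{\bbbt^n}\sqrt w\,dx\Big)^{\frac1{8n+8}}N^\beta.
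$$
\end{proposition}

The proof adapts the partial coloring and chaining argument of Matou\v{s}ek \cite{matousek0}.

The main difficulty is to find $w$. Unless $\theta$ is an integer, the numbers $2r|k|$ and $2r|2k|$ cannot both be close to $\theta$ modulo $1$, which is the reason why lattices fail. We use Riesz products, whose spectra avoid such pairs, and we control the lengths of all their frequencies at once by a congruence modulo $4$. The parabolic scaling of the frequencies is borrowed from S\'ark\"ozy's work \cite{sarkozy} on distances near integers.

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ both on $\bbbr^n$ and on $\bbbt^n$. The distance from $t\in\bbbr$ to the nearest integer is denoted by $\langle t\rangle$. Balls in $\bbbt^n$ are open metric balls, and spherical means of a function on $\bbbt^n$ are those of its periodic extension. The letters $c,C$ stand for positive constants that may vary from line to line. They depend only on $n$ and the radii, unless stated otherwise.

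Section~\ref{S2} contains the proofs of the two lemmas. In Section~\ref{S3} we construct the densities and deduce Theorems~\ref{T1} and~\ref{T2} from Proposition~\ref{P1}. Theorem~\ref{T3} is proved in Section~\ref{S4}. The proof of Proposition~\ref{P1}, which does not depend on Sections~\ref{S3} and~\ref{S4}, is given in Section~\ref{S5}. In Section~\ref{S6} we comment on what remains open.

\section{Proof of Lemmas~\ref{L1} and~\ref{L2}}
\label{S2}

\begin{proof}[Proof of Lemma~\ref{L1}]
Formula \eqref{flux} applied to $u(x)=e^{2\pi i\xi\cdot x}$ gives
$$
\hat\chi_t(\xi)=-\frac{n\omega_nt^{n-1}}{4\pi^2|\xi|}\,g'(t|\xi|).
$$
In terms of Bessel functions we have
$$
g(s)=\Gamma(n/2)(\pi s)^{1-n/2}J_{n/2-1}(2\pi s),
\qquad
g'(s)=-2\pi\Gamma(n/2)(\pi s)^{1-n/2}J_{n/2}(2\pi s).
$$
Now \eqref{sphere} and \eqref{ball} follow from the expansion \cite[Chapter~IV]{SW}
$$
J_\nu(s)=\sqrt{\frac{2}{\pi s}}\Big(\cos\Big(s-\frac{\pi\nu}2-\frac\pi4\Big)+O(s^{-1})\Big),
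\qquad s\geq 1.
$$
The function $D_P(\cdot,r)$ has mean zero and its other Fourier coefficients are $\hat P(k)\hat\chi_r(k)$. Thus \eqref{parseval} is the Parseval identity.
\end{proof}

We record two consequences of \eqref{ball}. For all $k\in\bbbz^n\setminus\{0\}$,
\begin{equation}
\label{up}
|\hat\chi_r(k)|\leq C|k|^{-\frac{n+1}2}\big(\langle 2r|k|-\theta\rangle+|k|^{-1}\big).
\end{equation}
Also, for every $\eps>0$ there is $K=K(n,r,\eps)\geq 1$ such that
\begin{equation}
\label{down}
|\hat\chi_r(k)|\geq c\eps|k|^{-\frac{n+1}2}
\qquad\mbox{if $|k|\geq K$ and $\langle 2r|k|-\theta\rangle\geq\eps$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L2}]
Fix an even function $0\leq\varphi\in C_0^\infty(B(0,1/2))$ with $\Vert\varphi\Vert_2=1$, and let $\Phi=\hat\varphi^2$. Then $\Phi\geq0$ and $\Phi(0)>0$. The function $\hat\Phi=\varphi*\varphi$ takes values in $[0,1]$ and is supported in the unit ball. Put $A_k=\hat\Phi(k/\lambda)|\hat P(k)|^2$. By the Poisson summation formula
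$$
F(x):=\sum_kA_ke^{2\pi ik\cdot x}
=\sum_{p,p'\in P}\ \sum_{l\in\bbbz^n}\lambda^n\Phi\big(\lambda(x-p+p'+l)\big)\geq0.
$$
The terms with $p=p'$ and $l=0$ show that $F(0)\geq\Phi(0)N\lambda^n$, which is the first inequality. The second one says that $F_{S(0,t)}\geq0$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}
\label{S3}

\noindent
{\bf Step 1.} Riesz products.

A {\em signed sum} of vectors $v_1,\ldots,v_m$ is a sum $\sum_j\epsilon_jv_j$ with $\epsilon_j\in\{0,\pm1\}$, not all zero. We call the vectors {\em dissociate} if no nontrivial combination of them with coefficients in $\{0,\pm1,\pm2\}$ vanishes. This is the case if their first coordinates are positive and, in increasing order, each is at least three times the previous one.

\begin{lemma}
\label{L3}
Let $k_1,\ldots,k_m\in\bbbz^n$ be dissociate and let
$$
w(x)=\prod_{j=1}^m\big(1+\cos2\pi k_j\cdot x\big).
$$
Then the nonzero frequencies of $w$ are signed sums of the $k_j$, and
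$$
\hat w(0)=1,\qquad \sum_k|\hat w(k)|=2^m,\qquad \int_{\bbbt^n}\sqrt w\,dx\leq\Big(\frac{23}{24}\Big)^m.
$$
\end{lemma}

\begin{proof}
All claims but the last follow by expanding the product. For $|t|\leq1$ we have
$$
1+\frac t2-\sqrt{1+t}=\frac{t^2/4}{1+t/2+\sqrt{1+t}}\geq\frac{t^2}{12}.
$$
Hence
$$
\sqrt{w(x)}\leq\prod_{j=1}^m\Big(\frac{23}{24}+\frac12\cos2\pi k_j\cdot x-\frac1{24}\cos4\pi k_j\cdot x\Big).
$$
Since the $k_j$ are dissociate, the integral of this product equals $(23/24)^m$.
\end{proof}

\noindent
{\bf Step 2.} Lengths of lattice vectors.

The next lemma allows us to replace the Euclidean length by a rational function.

\begin{lemma}
\label{L4}
There are absolute constants $L_0$ and $C$ with the following property. For all real $L\geq L_0$ and $T\geq1$ there are linearly independent $a,b\in\bbbz^2$ such that
\begin{equation}
\label{length}
\Big||xa+yb|-|x|L-\frac{Ty^2}{|x|}\Big|\leq CT^2X^4L^{-1/4}
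\qquad\mbox{whenever $1\leq|x|\leq X$, $|y|\leq X$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $a=(a_1,a_2)$, where
$$
a_1=\lfloor L-\sqrt L\rfloor,\qquad a_2=\Big\lfloor\sqrt{L^2-a_1^2}\Big\rfloor.
$$
Then $a_2$ is comparable to $L^{3/4}$, and the slope $s=a_2/a_1$ is comparable to $L^{-1/4}$. Let $b=(-b_1,b_2)$, where
$$
b_1=\lfloor s\sqrt{2TL}\rfloor,\qquad b_2=\lfloor b_1/s\rfloor=\sqrt{2TL}+O(L^{1/4}).
$$
We have $b\neq0$ and $|a\cdot b|=a_2|b_2-b_1/s|\leq a_2<|a||b|$, so $a$ and $b$ are independent. Moreover
$$
|a|^2=L^2+O(L^{3/4}),\qquad a\cdot b=O(L^{3/4}),\qquad |b|^2=2TL+O(TL^{3/4}).
$$
Let $\rho=|x|L+Ty^2/|x|$. Since $\rho^2=x^2L^2+2TLy^2+T^2y^4/x^2$, we obtain
$$
\big||xa+yb|^2-\rho^2\big|\leq CT^2X^4L^{3/4}.
$$
Division by $|xa+yb|+\rho\geq L$ gives \eqref{length}.
\end{proof}

From now on we regard $\bbbz^2$ as a subset of $\bbbz^n$.

\medskip
\noindent
{\bf Step 3.} A congruence for all signed sums.

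Since $4\theta$ is an integer,
\begin{equation}
\label{four}
q\theta\equiv\theta\pmod1\qquad\mbox{for all $q\in1+4\bbbz$.}
\end{equation}
We therefore look for vectors such that, for all their signed sums $(x,y)$, a fixed multiple of $y^2/|x|$ belongs to $1+4\bbbz$.

\begin{lemma}
\label{L5}
For every $d\geq1$ the vectors
$$
(x_j,y_j)=(13^j4^{d-j},\,2^{d-j}),\qquad j=1,\ldots,d,
$$
are dissociate. There is a positive integer $Q\leq(2\cdot13^d)^{3^d}$ such that each of their signed sums $(x,y)$ satisfies
$$
1\leq|x|\leq2\cdot13^d,\qquad |y|\leq2^d,\qquad \frac{Qy^2}{|x|}\in1+4\bbbz.
$$
\end{lemma}

\begin{proof}
The vectors are dissociate because $x_{j+1}/x_j=13/4>3$. The bounds for $x$ and $y$ follow by summing geometric series.

Consider a signed sum, and let $J$ be the largest index with $\epsilon_J\neq0$. A change of all signs does not affect $y^2/|x|$, so we may assume that $\epsilon_J=1$. Then $x=4^{d-J}m$ and $y=2^{d-J}l$, where
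$$
m=13^J+\sum_{j<J}\epsilon_j13^j4^{J-j},\qquad l=1+\sum_{j<J}\epsilon_j2^{J-j}.
$$
Here $0<m\leq2\cdot13^d$, $m\equiv1\pmod4$, and $l$ is odd. Let $Q$ be the product of the numbers $m$ over all signed sums normalized in this way. There are fewer than $3^d$ of them. Then $Qy^2/|x|=(Q/m)\,l^2$, and both factors are integers congruent to $1$ modulo $4$.
\end{proof}

This lemma is all we need for Theorem~\ref{T2}. To obtain the rate in \eqref{main} we combine $d$ rescaled copies of it. The congruence then holds only approximately, with an error that is smaller for the lower frequencies.

\begin{lemma}
\label{L6}
For every $d\geq1$ there are positive integers $Q\leq X$ with $\log X\leq C(12n+20)^d$, where $C$ is absolute, and $d^2$ dissociate vectors in $\bbbz^2$, each of whose signed sums $(x,y)$ satisfies
$$
1\leq|x|\leq8^{-d^2}X,\qquad|y|\leq X,\qquad
\operatorname{dist}\Big(\frac{Qy^2}{|x|},\,1+4\bbbz\Big)\leq\Big(\frac{|x|}X\Big)^{n+1}.
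$$
\end{lemma}

\begin{proof}
Take $Q$ and $(x_j,y_j)$ from Lemma~\ref{L5}, and put
$$
H=4Q\cdot13^d\cdot8^{d^2},\qquad\Lambda=3n+5,\qquad X=H^{2\Lambda^d},\qquad B_i=H^{\Lambda^d-\Lambda^i}.
$$
Since $\log H\leq C4^d$, the bound for $\log X$ holds. We claim that the vectors
$$
(B_i^2x_j,\,B_iy_j),\qquad1\leq i,j\leq d,
$$
have the required properties. In increasing order their first coordinates have ratios greater than $3$. Hence the vectors are dissociate and $|x|\geq1$ for every signed sum.

Let $i$ be the smallest first index that occurs in a signed sum $(x,y)$. Then
$$
x=B_i^2(x'+\xi),\qquad y=B_i(y'+\zeta),
$$
where $(x',y')$ is a signed sum of the $(x_j,y_j)$ and
$$
|\xi|,|\zeta|\leq\frac H2\sum_{i<l\leq d}\frac{B_l}{B_i}\leq\gamma:=H^{1-(\Lambda-1)\Lambda^i}\leq\frac12.
$$
In particular $1/2\leq|x'+\xi|\leq H$ and $|y'+\zeta|\leq H$. Thus $|y|\leq X$ and
$$
H^{-3\Lambda^i}\leq\frac{|x|}X=|x'+\xi|H^{-2\Lambda^i}\leq H^{-1}\leq8^{-d^2}.
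$$
Both partial derivatives of $(s,t)\mapsto t^2/|s|$ are bounded by $4H^2$ on the segment from $(x',y')$ to $(x'+\xi,y'+\zeta)$. Therefore
$$
\Big|\frac{Qy^2}{|x|}-\frac{Q(y')^2}{|x'|}\Big|\leq8QH^2\gamma\leq H^{4-(3n+4)\Lambda^i}\leq H^{-3(n+1)\Lambda^i}\leq\Big(\frac{|x|}X\Big)^{n+1}.
$$
Finally $Q(y')^2/|x'|\in1+4\bbbz$ by Lemma~\ref{L5}.
\end{proof}

\noindent
{\bf Step 4.} Proof of \eqref{main}.

We may assume that $N$ is large. Apply Lemma~\ref{L6} with
$$
d=\Big\lfloor\frac{\log\log N}{2\log(12n+20)}\Big\rfloor.
$$
Then $\log X\leq C\sqrt{\log N}$, so $X=N^{o(1)}$. Let $T=(\theta+1)Q/(2r)$, and let $L$ be an integer multiple of $1/(2r)$ such that $N^{1/n}\leq XL\leq2N^{1/n}$. Take $a$ and $b$ from Lemma~\ref{L4}.

The injective linear map $(x,y)\mapsto xa+yb$ sends the vectors of Lemma~\ref{L6} to $d^2$ dissociate vectors in $\bbbz^n$. Let $w$ be their Riesz product and let $W=2^{d^2}=N^{o(1)}$. We will verify \eqref{hyp}.

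A nonzero frequency of $w$ has the form $k=xa+yb$, where $(x,y)$ is a signed sum. Put $s=|x|/X$, so that $X^{-1}\leq s\leq8^{-d^2}$. Since $T^2X^4L^{-1/4}=N^{-1/(4n)+o(1)}$, estimate \eqref{length} gives
\begin{equation}
\label{k}
2r|k|=2rL|x|+(\theta+1)\frac{Qy^2}{|x|}+O(N^{-1/(5n)}).
\end{equation}
The middle term on the right is at most $N^{o(1)}$. Hence
$$
\tfrac12sN^{1/n}\leq|k|\leq4sN^{1/n},
$$
which implies the first condition in \eqref{hyp}.

The first term on the right hand side of \eqref{k} is an integer. By Lemma~\ref{L6} and \eqref{four},
$$
\langle2r|k|-\theta\rangle\leq C\big(s^{n+1}+N^{-1/(5n)}\big).
$$
Observe that $N\cdot N^{-(n+1)/(2n)}=N^\beta$. Thus \eqref{up} yields
$$
N|\hat\chi_r(k)|\leq CN^\beta s^{-\frac{n+1}2}\big(s^{n+1}+N^{-1/(5n)}\big)
\leq CN^\beta\big(8^{-d^2}+X^nN^{-1/(5n)}\big).
$$
For large $N$ this is at most $4^{-d^2}N^\beta=N^\beta/W^2$, so \eqref{hyp} holds. Proposition~\ref{P1} and Lemma~\ref{L3} provide a set $P$ with
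$$
\Vert D_P(\cdot,r)\Vert_\infty\leq C(23/24)^{d^2/(8n+8)}N^\beta.
$$
This proves \eqref{main}.

\medskip
\noindent
{\bf Step 5.} The case $n\equiv1\pmod4$.

Now $\theta$ is an integer and we can use multiples of one vector. Let $N$ be large and let
$$
W=\big\lfloor N^{1/(5n(n+5))}\big\rfloor.
$$
Choose an integer multiple $L$ of $1/(2r)$ with $N^{1/n}/4\leq W^2L\leq N^{1/n}/2$. Lemma~\ref{L4} with $T=X=x=1$ and $y=0$ gives $a\in\bbbz^2$ with $|a|=L+O(L^{-1/4})$. Consider the Fej\'er kernel
$$
w(x)=\sum_{|j|<W}\Big(1-\frac{|j|}W\Big)e^{2\pi ija\cdot x}=\frac1W\Big(\frac{\sin\pi Wa\cdot x}{\sin\pi a\cdot x}\Big)^2.
$$
The sum of its coefficients is $W$, and $\int\sqrt w\,dx\leq CW^{-1/2}\log W$. Its nonzero frequencies $k=ja$ satisfy the first condition in \eqref{hyp}, and $\langle2r|k|-\theta\rangle\leq CWL^{-1/4}$. By \eqref{up},
$$
N|\hat\chi_r(k)|\leq CN^\beta W^{n+2}L^{-1/4}\leq CN^\beta W^{n+3}N^{-1/(4n)}\leq N^\beta/W^2.
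$$
Proposition~\ref{P1} gives the bound $CN^{\beta-c}$ with $c=c(n)>0$. This finishes the proof of Theorem~\ref{T1}.

\medskip
\noindent
{\bf Step 6.} Proof of Theorem~\ref{T2}(b).

We use Kronecker's theorem in the following form. The closure of $\{(2rt)_{r\in R}:t\geq1\}$ in $(\bbbr/\bbbz)^R$ consists of the points $(z_r)$ such that $\sum m_rz_r\in\bbbz$ whenever the integers $m_r$ satisfy $\sum m_rr=0$. Since \eqref{rel} has no solution, this closure contains $(\theta,\ldots,\theta)$.

Fix $d\geq1$, take the vectors and the number $Q$ from Lemma~\ref{L5}, and put $W=2^d$, $X=2Q\cdot13^d$. Given $\eps>0$, choose $\tau\geq1$ such that
$$
\langle2r\tau-\theta\rangle\leq\eps\qquad\mbox{for all $r\in R$.}
$$
By almost periodicity, the set of real $L$ such that $\langle2rL\rangle\leq\eps$ for all $r\in R$ has bounded gaps. For large $N$ we can therefore find $L$ in this set with
$$
N^{1/n}/4\leq WXL\leq N^{1/n}/2.
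$$
Apply Lemma~\ref{L4} with $T=\tau Q$, and let $w$ be the Riesz product of the vectors $x_ja+y_jb$, $1\leq j\leq d$.

Let $k=xa+yb$ be a nonzero frequency of $w$. The number $q=Qy^2/|x|$ belongs to $1+4\bbbz$, and $1\leq q\leq X$. As $N\to\infty$ with $d,\eps,\tau$ fixed, we have
$$
|k|=|x|L+q\tau+o(1).
$$
Thus $L\leq|k|\leq2XL$ for large $N$, and the first condition in \eqref{hyp} holds. By \eqref{four} we also have $\langle2r|k|-\theta\rangle\leq2X\eps+o(1)$ for $r\in R$. Hence \eqref{up} gives
$$
N|\hat\chi_r(k)|\leq C(WX)^{\frac{n+1}2}\big(X\eps+o(1)\big)N^\beta.
$$
The numbers $W$ and $X$ depend only on $d$. If $\eps$ is small enough, the second condition in \eqref{hyp} holds for all large $N$. Proposition~\ref{P1} and Lemma~\ref{L3} show that
$$
\limsup_{N\to\infty}\ N^{-\beta}\inf_{\#P=N}\ \max_{r\in R}\Vert D_P(\cdot,r)\Vert_\infty\leq C(n,R)(23/24)^{d/(8n+8)}.
$$
Letting $d\to\infty$ we obtain (b).

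\medskip
\noindent
{\bf Step 7.} Proof of Theorem~\ref{T2}(a).

If \eqref{rel} holds, then for every $t$ the number
$$
\sum_rm_r(2rt-\theta)=-\theta\sum_rm_r
$$
is at distance at least $1/4$ from $\bbbz$. Hence $\max_r\langle2rt-\theta\rangle\geq(4\sum_r|m_r|)^{-1}$. By \eqref{down} there is $K$ such that $\sum_r|\hat\chi_r(k)|^2\geq c|k|^{-n-1}$ for $|k|\geq K$. Since $|\hat P(k)|\leq N$, Lemma~\ref{L2} and \eqref{parseval} give
$$
cN\lambda^n\leq\sum_kA_k\leq CN^2+C\lambda^{n+1}\sum_{r\in R}\Vert D_P(\cdot,r)\Vert_2^2.
$$
Taking for $\lambda$ a large constant multiple of $N^{1/n}$ we obtain (a). \hfill$\Box$

\section{Proof of Theorem~\ref{T3}}
\label{S4}

There is $m\in\{1,2,3,4\}$ such that
$$
\cos\pi(2m-1)\theta\leq-1/\sqrt2.
$$
Indeed, if $n$ is even, we solve $(2m-1)(n-1)\equiv3\pmod8$. If $n\equiv5\pmod8$, then $\theta$ is odd and we take $m=1$. Let $t=2mr$.

For a large constant $K$ we split the frequencies with $|k|\geq K$ into the sets
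$$
E=\{k:\ |k|\geq K,\ \langle2r|k|-\theta\rangle<1/100\},
\qquad
E'=\{k:\ |k|\geq K\}\setminus E.
$$
If $k\in E$, then $2t|k|-\theta$ differs from $(2m-1)\theta$ by at most $8/100$ modulo $2$, so $\cos\pi(2t|k|-\theta)\leq-1/3$. If $K$ is large enough, \eqref{sphere} gives
\begin{equation}
\label{neg}
g(t|k|)\leq-c|k|^{-\frac{n-1}2}\qquad\mbox{for $k\in E$.}
\end{equation}
Let $A_k$ be as in Lemma~\ref{L2} and write $I=\Vert D_P(\cdot,r)\Vert_2^2$. By \eqref{down} and \eqref{parseval},
\begin{equation}
\label{seen}
\sum_{k\in E'}A_k|k|^{-n-1}\leq CI.
\end{equation}
We also have $\sum_{|k|<K}A_k\leq CN^2$.

Now we use the inequality $\sum_kA_kg(t|k|)\geq0$. Recall that $A_k=0$ for $|k|>\lambda$. By \eqref{neg}, \eqref{sphere} and \eqref{seen},
$$
c\lambda^{-\frac{n-1}2}\sum_{k\in E}A_k
\leq\sum_{k\notin E}A_k|g(t|k|)|
\leq CN^2+C\sum_{k\in E'}A_k|k|^{-\frac{n-1}2}
\leq CN^2+C\lambda^{\frac{n+3}2}I.
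$$
Inequality \eqref{seen} also gives $\sum_{k\in E'}A_k\leq C\lambda^{n+1}I$. Adding the three groups of frequencies we arrive at
$$
cN\lambda^n\leq\sum_kA_k\leq C\lambda^{\frac{n-1}2}N^2+C\lambda^{n+1}I.
$$
If $\lambda$ is a large constant multiple of $N^{2/(n+1)}$, the first term on the right is at most half of the left hand side. Hence $I\geq cN/\lambda\geq cN^{1-2/(n+1)}$. \hfill$\Box$

\section{Proof of Proposition~\ref{P1}}
\label{S5}

We need some known results from combinatorial discrepancy theory. The {\em traces} of a family $\F$ on a finite set $Z$ are the sets $A\cap Z$, $A\in\F$. For $p:Z\to[0,1]$ we write $p(A)=\sum_{z\in A\cap Z}p(z)$.

\begin{lemma}
\label{L7}
Let $\F$ be a family of Borel subsets of $\bbbt^n$ that contains $\bbbt^n$ and has at most $C_0M^n$ traces on every set of $M\geq1$ points. Then the following statements hold with $C=C(n,C_0)$.
\begin{enumerate}
\item[(i)] If $\#Z=M$ and $0<s\leq M$, then every collection of traces on $Z$ whose pairwise symmetric differences have more than $s$ elements has at most $C(M/s)^n$ members.
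\item[(ii)] If $\#Z=M$ and $p:Z\to[0,1]$, then there is $p':Z\to\{0,1\}$ such that $|p(A)-p'(A)|\leq CM^\beta$ for all $A\in\F$.
\item[(iii)] If $\F$ consists of all balls with radii in a finite set and of finitely many other sets, then for every absolutely continuous probability measure $\mu$ and every $M\geq1$ there is a set $Z$ of $M$ points such that
$|\#(A\cap Z)-M\mu(A)|\leq CM^\beta$ for all $A\in\F$.
\end{enumerate}
\end{lemma}

Part (i) is Haussler's packing lemma \cite{haussler}, in the form given in \cite[Chapter~5]{matousek}. Part (ii) is Matou\v{s}ek's bound $CM^\beta$ for the hereditary discrepancy \cite{matousek0}, combined with the theorem of Lov\'asz, Spencer and Vesztergombi \cite{LSV} that the linear discrepancy is at most twice the hereditary one.

Part (iii) is a standard consequence of (ii). By the Vapnik--Chervonenkis theorem, for large $j$ there is a set of $2^jM$ points whose normalized counting measure differs from $\mu$ by at most $M^{\beta-1}$ on $\F$. Halve this set $j$ times, each time using (ii) with $p=1/2$ and then correcting the cardinality. The normalized errors add up to at most $C\sum_{i\geq0}(2^iM)^{\beta-1}\leq CM^{\beta-1}$.

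We also need the partial coloring theorem of Lovett and Meka \cite{LM}. The version below is obtained from theirs by rescaling and letting the accuracy parameter tend to zero.

\begin{lemma}
\label{L8}
Let $p\in[0,1]^M$. Suppose that finitely many vectors $v_i\in\bbbr^M$ and numbers $\lambda_i\geq0$ satisfy $\sum_ie^{-\lambda_i^2/16}\leq M/16$. Then there is $p'\in[0,1]^M$ with at least $M/2$ coordinates in $\{0,1\}$ such that $|(p'-p)\cdot v_i|\leq\lambda_i|v_i|$ for all $i$.
\end{lemma}

\noindent
{\bf Step 1.} Properties of the density.

Let $d\mu=w\,dx$ and $\eta=\int\sqrt w\,dx\leq1$. Since $w\leq W$, we have $\eta\geq W^{-1/2}\geq N^{-1/(8n)}$. The second condition in \eqref{hyp} gives
\begin{equation}
\label{bias}
N\big|\mu(B(x,r))-\omega_nr^n\big|\leq N^\beta/W\leq\eta N^\beta,\qquad r\in R.
\end{equation}
The first condition and \eqref{sphere} show that for $t\geq\frac12\min R$,
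\begin{equation}
\label{means}
w_{S(x,t)}=\sum_k\hat w(k)g(t|k|)e^{2\pi ik\cdot x}\leq1+CWN^{-\frac{n-1}{4n}}\leq C.
\end{equation}

Put
$$
\delta=C_1\eta^{1/(n+1)},\qquad\ell=\delta N^{-1/n},
$$
where $C_1=C_1(n)\geq1$ is chosen below. We have to find $P$ with discrepancy at most $C\delta^{1/8}N^\beta$.

Note that any $M$ spheres in $\bbbr^n$ produce at most $C(n)M^n$ patterns of membership in the corresponding balls. Hence the balls in $\bbbt^n$ of any one radius have at most $C(n)M^n$ traces on $M$ points. In particular Lemma~\ref{L7}(iii) for the Lebesgue measure always gives the bound $CN^\beta$. We may therefore assume that $\delta\leq\frac1{10}\min R$.

Partition $\bbbt^n$ into congruent cubes of diameter between $\ell/2$ and $\ell$. The cubes that meet $\{w\geq1\}$ will be called {\em cells}, and their union will be denoted by $G$. By \eqref{hyp} we have $|\nabla w|\leq2\pi N^{1/n}$, so $w\geq1-2\pi\delta\geq1/4$ on $G$. Thus $|G|\leq2\eta$. If $C_1$ is large enough, it follows that
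\begin{equation}
\label{cells}
\#\{\mbox{cells}\}\leq C(n)\eta\delta^{-n}N\leq\delta N,
\qquad
\mu(\bbbt^n\setminus G)\leq\int_{\{w<1\}}w\,dx\leq\eta\leq\delta.
\end{equation}

\noindent
{\bf Step 2.} A weighted set of points.

Let $\F$ consist of $\bbbt^n$, $G$, and all balls of radii $r$, $r-\ell$, $r+\ell$, where $r\in R$. It satisfies the assumptions of Lemma~\ref{L7} with $C_0=C_0(n,R)$. Let $m=\lceil\delta^{-1/2}\rceil$ and $M=mN$. Take the set $Z$ from Lemma~\ref{L7}(iii) for the measure $\mu$, and give each of its points the weight $p(z)=1/m$. Then
\begin{equation}
\label{first}
|p(A)-N\mu(A)|\leq Cm^{\beta-1}N^\beta\leq C\delta^{1/4}N^\beta,\qquad A\in\F.
\end{equation}
Since $\delta\geq N^{-1/(8n)}$, we have $M^{1-\beta}\ell\geq N^{1/2-5/(8n)}\geq1$. Therefore
\begin{equation}
\label{Ml}
M^\beta\leq M\ell\leq2\delta^{1/2}N^{2\beta}.
\end{equation}
Together with \eqref{cells} this gives
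\begin{equation}
\label{outside}
\#(Z\setminus G)\leq\delta M+CM^\beta\leq C\delta^{1/2}N.
\end{equation}

A cell that meets both $B(x,r)$ and its complement lies in $B(x,r+\ell)\setminus B(x,r-\ell)$. By \eqref{means} this shell has $\mu$-measure at most $C\ell$. Using the choice of $Z$ and \eqref{Ml} we conclude that for all $x$ and $r\in R$,
\begin{equation}
\label{cut}
\mbox{the cells cut by $B(x,r)$ contain at most $CM\ell$ points of $Z$.}
\end{equation}

\noindent
{\bf Step 3.} Decomposition of balls.

Consider the traces on $Z$ of balls with radii in $R$. Let $J$ be the smallest integer with $2^{-J}M\ell<1$. For $0\leq j\leq J$ let $\cN_j$ be a maximal collection of these traces whose pairwise symmetric differences have more than $2^{-j}M\ell$ elements. Then $\cN_J$ contains all the traces, and by Lemma~\ref{L7}(i),
$$
\#\cN_j\leq C2^{jn}\delta^{-n}N.
$$

We attach a vector $v_{j,A}\in\bbbr^Z$ to each $A\in\cN_j$. If $j\geq1$, maximality gives $A'\in\cN_{j-1}$ that differs from $A$ in at most $2^{1-j}M\ell$ points, and we put $v_{j,A}=\mathbf 1_A-\mathbf 1_{A'}$. If $j=0$, we fix a ball with trace $A$, and we let $v_{0,A}$ be the indicator of the points of $A$ that lie in cells cut by this ball. In view of \eqref{cut}, in both cases
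$$
|v_{j,A}|^2\leq C2^{-j}M\ell.
$$
By construction, on $Z\cap G$ the indicator of any ball with radius in $R$ is a sum of indicators of whole cells and of one vector $v_{j,A}$ for each $j=0,\ldots,J$.

Put $\lambda_j=C_2(j+\log(1/\delta))^{1/2}$, where $C_2=C_2(n,R)$ is so large that
\begin{equation}
\label{entropy}
\sum_{j=0}^J\#\cN_j\,e^{-\lambda_j^2/16}\leq\delta N.
\end{equation}

\noindent
{\bf Step 4.} Rounding the weights.

Call a point $z\in Z\cap G$ {\em active} if $0<p(z)<1$. As long as there are at least $32\delta N$ active points, we change their weights by Lemma~\ref{L8}. We use the vectors $v_{j,A}$ with parameters $\lambda_j$ and the indicators of the cells with parameter $0$, all restricted to the active points. By \eqref{cells} and \eqref{entropy} the sum in Lemma~\ref{L8} is at most $2\delta N$, so the lemma applies.

Each round preserves the total weight of every cell. By Step~3 and \eqref{Ml}, it changes the weight of a ball with radius in $R$ by at most
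$$
C\sum_{j=0}^J\lambda_j(2^{-j}M\ell)^{1/2}\leq C\delta^{1/4}\big(\log(1/\delta)\big)^{1/2}N^\beta.
$$
Each round also removes at least half of the active points. We start with at most $mN$ of them, so there are at most $C\log(1/\delta)$ rounds. Altogether the weight of a ball changes by at most $C\delta^{1/8}N^\beta$, and the total weight is still $N$.

At the end, by \eqref{outside}, at most $C\delta^{1/2}N$ points of $Z$ have weights outside $\{0,1\}$. We round these weights by Lemma~\ref{L7}(ii). Since $\beta\geq1/4$, the error on each member of $\F$ is at most
$$
C(\delta^{1/2}N)^\beta\leq C\delta^{1/8}N^\beta.
$$

Let $P'$ be the set of points whose weight is now $1$. By \eqref{bias}, \eqref{first} and the last two estimates,
$$
\big|\#(P'\cap B(x,r))-N\omega_nr^n\big|\leq C\delta^{1/8}N^\beta
\qquad\mbox{for all $x\in\bbbt^n$, $r\in R$.}
$$
Since $\bbbt^n\in\F$, we also have $|\#P'-N|\leq C\delta^{1/8}N^\beta$. After adding or deleting $|\#P'-N|$ points we obtain the required set $P$. \hfill$\Box$

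\section{Final remarks and comments}
\label{S6}

\subsection{Large discs in the plane}
Take $n=2$ and $r=1/2$ in Theorem~\ref{T1}, extend $P$ periodically and dilate it by $\sqrt N$. The result is a subset of $\bbbr^2$ of density one. With $\rho=\sqrt N/2$, every disc of radius $\rho$ contains
$$
\pi\rho^2+O\big(\rho^{1/2}\exp(-c(\log\log\rho)^2)\big)
$$
of its points. The set depends on $\rho$. By \cite{PS}, no fixed planar lattice has this property along any sequence of radii tending to infinity.

\subsection{The true order for one radius}
Theorems~\ref{T1} and~\ref{T2} decide for every finite set of radii whether the lower bound $cN^\beta$ holds. They do not determine the smallest possible discrepancy when it fails. In the plane we have proved that
$$
cN^{1/6}\leq\inf_{\#P=N}\Vert D_P(\cdot,r)\Vert_2\leq\inf_{\#P=N}\Vert D_P(\cdot,r)\Vert_\infty\leq CN^{1/4}e^{-c(\log\log N)^2},
$$
and we do not know whether the exponent $1/4$ can be lowered. By Theorem~\ref{T1} the exponent $\beta$ can be lowered when $n\equiv1\pmod4$.

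\begin{thebibliography}{99}

\bibitem{beck} J. Beck, Irregularities of distribution. I. {\em Acta Math.} 159 (1987), 1--49.

\bibitem{BC} J. Beck, W. W. L. Chen, {\em Irregularities of distribution.} Cambridge University Press, 1987.

\bibitem{BMS} D. Bilyk, M. Mastrianni, S. Steinerberger, Single radius spherical cap discrepancy via gegenbadly approximable numbers. {\em Adv. Math.} 452 (2024).

\bibitem{BGGM} L. Brandolini, B. Gariboldi, G. Gigante, A. Monguzzi, Single radius spherical cap discrepancy on compact two-point homogeneous spaces. Preprint, 2024.

\bibitem{HL} P. Haj\l{}asz, Z. Liu, A Marcinkiewicz integral type characterization of the Sobolev space. {\em Publ. Mat.} 61 (2017), 83--104.

\bibitem{haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. {\em J. Combin. Theory Ser. A} 69 (1995), 217--232.

\bibitem{kendall} D. G. Kendall, On the number of lattice points inside a random oval. {\em Quart. J. Math. Oxford} 19 (1948), 1--26.

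\bibitem{konyagin} S. V. Konyagin, On the distances between points on the plane. {\em Math. Notes} 69 (2001), 578--581.

\bibitem{LSV} L. Lov\'asz, J. Spencer, K. Vesztergombi, Discrepancy of set-systems and matrices. {\em European J. Combin.} 7 (1986), 151--160.

\bibitem{LM} S. Lovett, R. Meka, Constructive discrepancy minimization by walking on the edges. {\em SIAM J. Comput.} 44 (2015), 1573--1582.

\bibitem{matousek0} J. Matou\v{s}ek, Tight upper bounds for the discrepancy of half-spaces. {\em Discrete Comput. Geom.} 13 (1995), 593--601.

\bibitem{matousek} J. Matou\v{s}ek, {\em Geometric discrepancy. An illustrated guide.} Springer, 1999.

\bibitem{montgomery} H. L. Montgomery, {\em Ten lectures on the interface between analytic number theory and harmonic analysis.} CBMS Regional Conference Series in Mathematics 84, Amer. Math. Soc., 1994.

\bibitem{PS} L. Parnovski, A. V. Sobolev, On the Bethe--Sommerfeld conjecture for the polyharmonic operator. {\em Duke Math. J.} 107 (2001), 209--238.

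\bibitem{sarkozy} A. S\'ark\"ozy, On distances near integers. I, II. {\em Studia Sci. Math. Hungar.} 11 (1976), 37--50, 105--111.

\bibitem{SW} E. M. Stein, G. Weiss, {\em Introduction to Fourier analysis on Euclidean spaces.} Princeton University Press, 1971.

\end{thebibliography}

\end{document}
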